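\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diam}{diam}
\newcommand{\K}{\mathbb K}

\title[Binomial edge ideals of depth five]{An elementary proof of the classification of\\ binomial edge ideals of depth five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rouzbahani Malayeri, Saeedi Madani and Kiani classified the graphs $G$ with $\depth S/J_G=5$, using local cohomology and the topology of a poset of prime ideals. We give a short self-contained proof, over any field, by a direct computation in the Koszul complex. It also gives the classification for depth four and the exact Betti numbers that detect these two depths. Finally, we give a short proof of a slight strengthening of the same authors' lower bound for the depth.
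\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field and $G$ a simple graph on a set $V$ of $n$ vertices. Put
\[
S=S_V=\K[x_v,y_v:v\in V],\qquad J_G=(x_uy_w-x_wy_u: uw\in E(G)),\qquad R_G=S/J_G .
\]
The ideal $J_G$ is the binomial edge ideal of $G$ \cite{HHHKR,O}.

Call a pair $\{u,w\}$ of non-adjacent vertices \emph{special} if
\begin{itemize}
\item every other vertex is adjacent to $u$ or to $w$, and
\item the sets $V_1=N(u)\setminus N(w)$ and $V_2=N(w)\setminus N(u)$ are nonempty, and every vertex of $V_1$ is adjacent to every vertex of $V_2$.
\end{itemize}
In the notation of \cite{RSK2}, this says $G\in\mathcal G_{V\setminus\{u,w\}}$. Write $*$ for the join of graphs. The graph $G$ is of \emph{$D_5$-type} if it is not of the form $H*2K_1$, and it either has a special pair or is of the form $H*3K_1$ or $H*(K_1\sqcup K_2)$.

\begin{theorem}[Rouzbahani Malayeri, Saeedi Madani, Kiani \cite{RSK2}]\label{main}
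Let $n\ge5$. Then $\depth R_G=5$ if and only if $G$ is of $D_5$-type.
\end{theorem}

\subsection*{Previous work}
The same authors had shown in \cite{RSK1} that for $n\ge4$ one has $\depth R_G\ge4$, with equality exactly when $G=H*2K_1$. The only proof of Theorem~\ref{main} that I know is the original one, on which the recent papers \cite{HS,RPA} rely. It starts from the primary decomposition of $J_G$ and from \`Alvarez Montaner's decomposition of local cohomology \cite{A}, which rests on the spectral sequences of \cite{ABZ}. It then builds a poset of primes recursively and studies the topology of its intervals case by case. It also uses the depth four theorem and the depth formulas for joins of Kumar and Sarkar \cite{KS}.

\subsection*{What is new}
Our proof uses none of those results. It needs only basic properties of Koszul complexes, the Auslander--Buchsbaum formula, and the resolution of the $2$-minors of a generic $2\times3$ matrix (see \cite[Chapter~1]{BH}). Both implications come from one computation, which proves more.

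Let $s$ be the number of special pairs of $G$. Let $c_k$ be the number of $k$-vertex connected components of the complement of $G$.

\begin{theorem}\label{betti}
Let $n\ge5$. The graded Betti numbers of $R_G$ satisfy
\[
\beta_{2n-4,\,2n-2}=c_2,\qquad \beta_{2n-5,\,2n-2}=s,\qquad \beta_{2n-5,\,2n-3}=2(n-2)c_2+2c_3,
\]
and all other $\beta_{i,j}$ with $i\ge 2n-5$ vanish.
\end{theorem}

\begin{proof}[Theorem~\ref{betti} implies Theorem~\ref{main}]
By Auslander--Buchsbaum, the depth is $4$ if $c_2>0$, it is $5$ if $c_2=0$ and $s+c_3>0$, and otherwise it is at least $6$. Now $c_2>0$ means $G=H*2K_1$. A connected graph on three vertices is a triangle or a path, so $c_3>0$ means $G=H*3K_1$ or $G=H*(K_1\sqcup K_2)$.
\end{proof}

The new ingredient is Proposition~\ref{formula}, a formula for certain multigraded Betti numbers of $R_G$ in the spirit of Hochster's formula for monomial ideals \cite{H}. Theorem~\ref{betti} is proved in Sections~\ref{one}--\ref{end}. Section~\ref{lower}, which is not needed for it, treats the other main result of \cite{RSK2}, the bound by simplicial vertices and diameter.

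\subsection*{Conventions}
We grade $S$ by $\mathbb Z^V$, giving $x_v$ and $y_v$ the $v$-th unit vector as degree. For $b\in\mathbb N^V$ and $C\subseteq V$, put $b(C)=\sum_{v\in C}b_v$ and $|b|=b(V)$. The number $\beta_{i,b}(G)=\dim\Tor_i^S(R_G,\K)_b$ is computed by the degree $b$ part of the Koszul complex of all the variables on $R_G$.

We use two standard facts freely. Tensoring with a bounded complex of free modules preserves quasi-isomorphisms. A map of bounded double complexes that is a quasi-isomorphism on each column is one on total complexes.

A vertex is \emph{simplicial} if its neighbours form a clique. The graph $G_v$ is obtained from $G$ by making $N(v)$ a clique, and we write $G/v=G_v-v$. The use of these graphs goes back to Ohtani \cite{O}.

\section{The Koszul complex at one vertex}\label{one}

Let $P_m$ be the space of forms of degree $m$ in $\K[x,y]$. The first lemma is known; compare \cite[Lemma~2.4]{BBS}.

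\begin{lemma}\label{pieces}
Let $a\in\mathbb N^V$, and let $C_1,\dots,C_r$ be the components of the subgraph induced on the support of $a$. Sending $x_v,y_v$ to $x,y$ in the $j$-th factor for $v\in C_j$ gives an isomorphism
\[
(R_G)_a\cong P_{a(C_1)}\otimes\dots\otimes P_{a(C_r)}.
\]
\end{lemma}

\begin{proof}
View a monomial of degree $a$ as $a_v$ tokens at each vertex $v$, each token labelled $x$ or $y$. A basis of $(R_G)_a$ is given by the labellings modulo exchanging the labels of two tokens at equal or adjacent vertices. Transpositions along the edges of a connected graph generate the symmetric group. So the class of a labelling is determined exactly by the number of $x$'s in each $C_j$.
\end{proof}

Fix a vertex $v$, and let the subscript $[k]$ denote the part of degree $k$ in $x_v,y_v$. Thus $(R_G)_{[0]}=R_{G-v}$ and $(R_{G_v})_{[0]}=R_{G/v}$. The Koszul complex of $x_v,y_v$ on $R_G$ is the direct sum of the complexes of $S_{V\setminus v}$-modules
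\[
L_k(G):\qquad 0\to (R_G)_{[k-2]}\to (R_G)_{[k-1]}^{\,2}\to (R_G)_{[k]}\to0 ,
\]
whose terms lie in homological degrees $2,1,0$.

\begin{lemma}\label{vertex}\leavevmode
\begin{enumerate}
\item[(a)] $(R_G)_{[k]}=(R_{G_v})_{[k]}$ for $k\ge1$.
\item[(b)] $L_k(G)$ is exact for $k\ge3$, and also for $k=2$ if $v$ is simplicial.
\item[(c)] Regard the natural surjection $R_{G-v}\to R_{G/v}$ as a complex in homological degrees $2,1$. The identity in degree $2$ and $g\mapsto(-y_vg,x_vg)$ in degree $1$ define a quasi-isomorphism from this complex to $L_2(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any vertex set containing $v$, the graphs $G$ and $G_v$ induce the same components. So (a) follows from Lemma~\ref{pieces}.

Fix $a\in\mathbb N^{V\setminus v}$. In the subgraph of $G_v$ induced on $\operatorname{supp}(a)\cup\{v\}$, let $C$ be the component of $v$, and put $m=a(C\setminus v)$. As $v$ is simplicial in $G_v$, the set $C\setminus v$ is connected in $G_v$ or empty. Hence Lemma~\ref{pieces} gives
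\[
(R_{G_v})_{(a,k)}\cong P_{m+k}\otimes E\qquad\text{for all }k\ge0,
\]
where $E$ comes from the other components, and $x_v,y_v$ act as $x,y$ on the first factor. The Koszul complex of $x,y$ on $\K[x,y]$ is exact in positive degrees. Therefore $L_k(G_v)$ is exact for $k\ge2$.

This gives (b), because $L_k(G)=L_k(G_v)$ for $k\ge3$ by (a), and $G=G_v$ if $v$ is simplicial. Finally, $L_2(G)$ and $L_2(G_v)$ have the same right-hand map by (a). By exactness of $L_2(G_v)$, this map is onto and its kernel is $R_{G/v}$, embedded as stated. This gives (c).
\end{proof}

The next lemma restricts the degrees that can occur. It can also be deduced from \cite{HHHKR,HKS}, but a direct proof is short.

\begin{lemma}\label{degrees}
If $\beta_{i,b}(G)\ne0$, then $b\in\{0,1,2\}^V$. If moreover $i\ge n$, then $|b|\ge i+2$.
\end{lemma}

\begin{proof}
The part of the full Koszul complex of degree $k$ at $v$ is $L_k(G)$ tensored with the Koszul complex of the other variables. So Lemma~\ref{vertex}(b) gives $b_v\le2$. For the complete graph $K_n$ it gives $b_v\le1$ for all $v$, and hence $|b|\le n$.

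Let $i\ge n$. Since $J_G$ is generated by quadrics, $\Tor_i(R_G,\K)=\Tor_{i-1}(J_G,\K)$ vanishes in total degrees at most $i$. In total degree $i+1$ it is the kernel of the Koszul map
\[
\textstyle\bigwedge^{i-1}S_1\otimes (J_G)_2\longrightarrow\bigwedge^{i-2}S_1\otimes S_3 .
\]
This kernel is contained in the corresponding kernel for $K_n$, which is zero because $i+1>n$.
\end{proof}

\section{A formula for Betti numbers}

Let $V=U\sqcup T$. For $W\subseteq T$, let $G_U(W)$ be the graph on $U$ in which two vertices are adjacent if $G$ has a path between them with all interior vertices in $W$. In particular, $G_U(\emptyset)$ is the induced subgraph $G[U]$. Define a simplicial complex
\[
\Sigma_U=\{W\subseteq T: G_U(W)\text{ is not complete}\}.
\]
If $G[U]$ is complete, then $\Sigma_U$ has no faces at all, and its reduced cohomology is zero.

\begin{proposition}\label{formula}
Suppose $|U|\le3$ and $T\neq\emptyset$. Let $b$ equal $1$ on $U$ and $2$ on $T$. If $|U|\le1$, then $\beta_{i,b}(G)=0$ for all $i$. Otherwise
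\[
\beta_{i,b}(G)=(|U|-1)\,\dim\widetilde H^{\,|b|-i-3}(\Sigma_U;\K).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the variables of $T$.} In this step $V=U\sqcup T$ is any partition. Take the Koszul complex of the variables $x_t,y_t$ $(t\in T)$ on $R_G$, and its part of degree $2$ at every $t\in T$. We claim that this complex of $\mathbb Z^U$-graded $S_U$-modules is quasi-isomorphic to
\[
C_T=\bigoplus_{W\subseteq T}R_{G_U(W)}.
\]
Here the summand $W$ lies in homological degree $2|T|-|W|$. The differential consists of the natural surjections $R_{G_U(W)}\to R_{G_U(W\cup t)}$, with the signs of the simplicial coboundary.

The claim is trivial for $T=\emptyset$. To move a vertex $v$ from $U$ to $T$, tensor $C_T$ on the left with the Koszul complex of $x_v,y_v$ and take degree $2$ at $v$. This gives a double complex with columns $L_2(H)$, where $H=G_U(W)$. The maps of Lemma~\ref{vertex}(c) commute with the natural surjections, so we may replace each column by $R_{H-v}\to R_{H/v}$. Since
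\[
H-v=G_{U\setminus v}(W)\qquad\text{and}\qquad H/v=G_{U\setminus v}(W\cup v),
\]
the resulting total complex is $C_{T\cup v}$, with $v$ ordered first. The claim follows by induction.

\emph{Step 2: the variables of $U$.} Tensor $C_T$ with the Koszul complex of the variables of $S_U$ and take degree $\mathbf 1=(1,\dots,1)$. We obtain a double complex $D$ whose total homology is $\Tor(R_G,\K)_b$. Its column indexed by $W$ computes $\Tor^{S_U}(R_H,\K)_{\mathbf 1}$ for $H=G_U(W)$.

If $H$ is not complete, this column is exact. Indeed, for $|U|=2$ we have $J_H=0$. For $|U|=3$, the ideal $J_H$ is generated by a regular sequence of at most two quadrics, so all shifts in its resolution have even total degree.

Hence $D$ has the same homology as its subcomplex formed by the columns $W\notin\Sigma_U$. These columns all equal one complex $B$, that of the complete graph on $U$. So this subcomplex is $Q\otimes_\K B$, where $Q$ is the relative augmented cochain complex of the pair $(2^T,\Sigma_U)$. Since $T\ne\emptyset$, the simplex $2^T$ is acyclic. Therefore the cohomology of $Q$ at the sets of size $j$ is $\widetilde H^{j-2}(\Sigma_U;\K)$.

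If $|U|\le1$, then $\Sigma_U$ has no faces, so $Q$ is exact and we are done. If $|U|=2$ or $3$, the minimal resolution for the complete graph on $U$ is, respectively,
\[
0\to S_U(-\mathbf 1)\to S_U\qquad\text{or}\qquad 0\to S_U(-\mathbf 1)^2\to S_U^3\to S_U,
\]
where $S_U^3$ is generated in total degree $2$. So the homology of $B$ has dimension $|U|-1$ and lies in homological degree $|U|-1$. Thus the homology of $Q\otimes B$ in degree
\[
i=(2|T|-j)+(|U|-1)=|b|-j-1
\]
consists of $|U|-1$ copies of $\widetilde H^{j-2}(\Sigma_U;\K)$, as asserted.
\end{proof}

\section{Proof of Theorem~\ref{betti}}\label{end}

Let $i=2n-p$ with $p\le5$, and suppose $\beta_{i,b}(G)\ne0$. Since $n\ge5$, we have $i\ge n$. By Lemma~\ref{degrees}, $V$ is partitioned into the sets $Z,U,T$ on which $b$ equals $0,1,2$, and
\[
2|Z|+|U|=2n-|b|\le p-2\le3 .
\]
In particular $T\ne\emptyset$. The Koszul complex in degree $b$ does not involve the variables of $Z$, so it is the same for $G$ and for $G-Z$. Proposition~\ref{formula} for $G-Z$ gives $|U|\ge2$, and hence $Z=\emptyset$.

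So only the degrees $b$ given by pairs and triples $U$, with $T=V\setminus U$, can occur. For these, $|b|=2n-|U|$ and
\[
\beta_{2n-p,\,b}(G)=(|U|-1)\dim\widetilde H^{\,p-|U|-3}(\Sigma_U;\K).
\]
Reduced cohomology vanishes below degree $-1$, which leaves three cases. Recall that $\widetilde H^{-1}(\Sigma_U;\K)$ is $\K$ if $\Sigma_U=\{\emptyset\}$ and is zero otherwise. By definition, $\Sigma_U=\{\emptyset\}$ means:
\begin{itemize}
\item[$(\dagger)$] $G[U]$ has a non-edge, and every vertex of $T$ is adjacent to both ends of every non-edge of $G[U]$.
\end{itemize}

\emph{Case $|U|=2$, $p=4$.} Condition $(\dagger)$ says that $U$ is a component of the complement of $G$. So $\beta_{2n-4,2n-2}=c_2$.

\smallskip
\emph{Case $|U|=3$, $p=5$.} The triples that satisfy $(\dagger)$ and have exactly one non-edge are those containing a two-vertex component of the complement. There are $(n-2)c_2$ of them. The triples that satisfy $(\dagger)$ and have at least two non-edges are the three-vertex components of the complement. So $\beta_{2n-5,2n-3}=2(n-2)c_2+2c_3$.

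\smallskip
\emph{Case $|U|=2$, $p=5$.} We need $\widetilde H^0(\Sigma_U;\K)$, and may assume that $U=\{u,w\}$ is a non-edge. Let $V_1,V_2,V_3$ be the sets of vertices of $T$ adjacent to $u$ but not $w$, to $w$ but not $u$, and to neither. The vertex set of $\Sigma_U$ is $V_1\cup V_2\cup V_3$. Two of these vertices form a non-face exactly when they are the interior of a path from $u$ to $w$. So the $1$-skeleton of $\Sigma_U$ is the complete graph on $V_1\cup V_2\cup V_3$ with the edges of $G$ between $V_1$ and $V_2$ removed.

This graph has more than one component exactly when $V_3=\emptyset$ and $V_1,V_2$ are nonempty and completely joined in $G$, that is, when $\{u,w\}$ is special. It then has two components. So $\beta_{2n-5,2n-2}=s$. \qed

\begin{remark}
The hypothesis $n\ge5$ served only to ensure $i\ge n$ and $T\ne\emptyset$. For $n=4$ the argument applies to $p\le4$, so it recovers the whole depth four theorem of \cite{RSK1}.
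\end{remark}

\section{The lower bound}\label{lower}

Let $F(G)$ be the set of simplicial vertices of $G$. The other main result of \cite{RSK2} is
\begin{equation}\label{xi}
\depth R_G\ \ge\ |F(G)|+\sum_C\max\{1,\diam C\},
\end{equation}
where $C$ runs over the components of $G$. We use the same induction as \cite{RSK2}, but keeping track of a root vertex removes most of the case analysis. For a vertex $u$ of a connected graph $G$, put $e(G,u)=\max\{1,\max_w d_G(u,w)\}$.

\begin{theorem}\label{rooted}
If $G$ is connected and $u\in V$, then $\depth R_G\ge|F(G)\cup\{u\}|+e(G,u)$.
\end{theorem}

Depth is additive over components. So \eqref{xi} follows by choosing in each component a root $u$ at which the diameter is attained.

\begin{proof}
We use induction on the number of non-simplicial vertices. Note that interior vertices of induced paths are non-simplicial. If all vertices are simplicial, then $G=K_n$. The proof of Lemma~\ref{degrees} then gives $\Tor_i(R_G,\K)=0$ for $i\ge n$, so $\depth R_G\ge n+1$.

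Otherwise, let $v$ be a non-simplicial vertex, to be chosen below. Ohtani's sequence \cite{O}
\[
0\to R_G\to R_{G_v}\oplus R_{G-v}\to R_{G/v}\to0
\]
is exact: this is clear in degree $0$ at $v$, and in positive degrees it is Lemma~\ref{vertex}(a). By the depth lemma,
\begin{equation}\label{min}
\depth R_G\ge\min\{\depth R_{G_v},\ \depth R_{G/v}+1,\ \depth R_{G-v}\}.
\end{equation}
Simplicial vertices of $G$ stay simplicial in all three graphs, and $v$ is simplicial in $G_v$. So the induction hypothesis applies to the connected graphs $G_v$ and $G/v$, and to the components of $G-v$. Put $X=F(G)\cup\{u\}$ and $e=e(G,u)$. For each component $C$ of $G-v$, taking $u$ as root if $u\in C$ and any root otherwise, we get
\begin{equation}\label{share}
\depth R_C\ge|X\cap C|+1 .
\end{equation}

Suppose $X=V$. Then $u$ is the only non-simplicial vertex, so $e=1$ and $G-u$ is disconnected. With $v=u$, all three terms in \eqref{min} are at least $n+1$, as required.

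Now suppose $X\neq V$, and fix a path $u=v_0,v_1,\dots,v_e$ with $d_G(u,v_e)=e$. We will choose $v\notin X$, with $v\ne v_e$ if $e\ge2$. For any such $v$, both $e(G_v,u)$ and $e(G/v,u)$ are at least $e-1$. This is trivial for $e=1$. For $e\ge2$, a shortest path from $u$ to $v_e$ in either graph uses at most one edge inside the clique $N(v)$, and that edge can be replaced by two edges of $G$ through $v$. By induction, the first two terms in \eqref{min} are therefore at least $|X|+e$. It remains to choose $v$ with $\depth R_{G-v}\ge|X|+e$.

If $e=1$, any $v\notin X$ works, by \eqref{share}. If $e\ge2$ and some $v\notin X$ lies off the path, choose it. The component $C$ containing the path has $\depth R_C\ge|X\cap C|+e$ by induction, and \eqref{share} handles the other components.

In the remaining case, $e\ge2$ and all non-simplicial vertices lie on the path. Choose $v=v_1$. It is the only non-simplicial neighbour of $u$, so it lies on every induced path from $u$ to $v_2$. Hence the component $C$ of $v_2$ in $G-v$ does not contain $u$. We have $\depth R_C\ge|X\cap C|+e-1$. For $e=2$ this is \eqref{share}. For $e\ge3$ it is the induction hypothesis with root $v_2\notin X$, since $e(C,v_2)\ge e-2$. Adding \eqref{share} for the other components, which include that of $u$, gives $\depth R_{G-v}\ge|X|+e$.
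\end{proof}

\end{document}
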